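\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}

\title{The Lipschitz extension constant of a union of $k$ Euclidean metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a metric space covered by $k\geq 2$ subsets, each isometric to a subset of Hilbert space.
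We determine the loss in Kirszbraun's theorem for such spaces.
Every Lipschitz map from a subset of $X$ to Hilbert space extends to $X$ with its Lipschitz constant multiplied by $O(\log k)$.
This order cannot be improved, even for an isometry defined on one of the $k$ subsets.
The published bounds were $\Omega(\sqrt{\log k})$ and $O(k^{1.128})$.

The upper bound comes from an estimate of the Markov type 2 constant of $X$.
It also holds when the subsets are taken from Alexandrov spaces of non-negative curvature.
\end{abstract}

\section{Introduction}

Extending a Lipschitz map from a subset to a whole space is a basic operation in analysis, geometry and the design of algorithms.
The model result is Kirszbraun's theorem \cite{Kir}, which says that between Hilbert spaces the extension costs nothing.
For a metric space $X$, let $e(X)$ be the infimum of those $\Lambda$ for which every Lipschitz map $f$ from a subset of $X$ to Hilbert space has an extension $F$ to $X$ with
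\[\Lip(F)\leq \Lambda\Lip(f).\]
Call a metric space \emph{Euclidean} if it is isometric to a subset of Hilbert space.
Thus $e(X)\leq 1$ for Euclidean $X$.
Johnson and Lindenstrauss \cite{JL} proved that $e(X)=O(\sqrt{\log k})$ when $X$ has $k$ points.

Both kinds of space are unions $X=X_1\cup\dots\cup X_k$ of Euclidean subsets, which we call \emph{pieces}.
Mendel and Naor \cite{MN} asked whether every such union embeds into Hilbert space with distortion $O(\log k)$.
Makarychev and Makarychev \cite{MM} obtained bounded distortion for two pieces and also posed the problem for general $k$.

Chakarov, Mahabadi, Makarychev and Vakilian \cite{CMMV} recently showed that the distortion is governed, up to a factor $O(\log k)$, by the cost of extending maps from a single piece.
They proved that this cost is bounded when each piece stays Euclidean after adding any two points, and asked what happens in general.
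Their bounds for the worst case are $\Omega(\sqrt{\log k})$ and $O(k^{1.128})$ \cite[Lemmas 1.5 and 1.6]{CMMV}.

In this article we find the exact order.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that the following hold for every $k\geq2$.
\begin{enumerate}
\item If a metric space $X$ is a union of $k$ subsets, each Euclidean or, more generally, isometric to a subset of an Alexandrov space of non-negative curvature, then $X$ has Markov type 2 with constant at most $C\log k$, and $e(X)\leq C\log k$.
\item There is a finite union $X=X_1\cup\dots\cup X_k$ of Euclidean subsets and an isometry $f\colon X_1\to\ell_2$ such that every extension of $f$ to $X$ has Lipschitz constant at least $c\log k$.
\end{enumerate}
\end{theorem}

So $k$ Euclidean sets can be quadratically worse than $k$ points.
The first part is not an embedding theorem in disguise.
For example, the Wasserstein space $W_2(\R^3)$ is an admissible piece, and it does not embed even coarsely into Hilbert space \cite{ANN}.

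The proof of the first part adapts the method by which Bate and Garc\'ia Pulido \cite{BGP} embed unordered tuples with a partial transportation metric into Hilbert space.
They use a Whitney decomposition into cubes on which the metric is Euclidean.
Each cube is surrounded by a moat that a cheap matching cannot cross, and the local estimates are summed using bounded overlap.
Here the cubes become cells on which the metric is close to that of one piece (\Cref{sec-whitney}), and matchings become the paths of a random walk.
The moats consist of extra vertices that absorb the walk (\Cref{sec-moats}).

We first reduce the problem to controlling the energy of an electrical network when vertices are eliminated.
This point of view is also taken in \cite{CMMV}, where whole pieces are eliminated one at a time and the losses multiply.
We eliminate cell by cell, and the losses add.
Up to constants, a typical point lies in $\log k$ cells, counted with the appropriate weights.

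For the second part we place $k$ Euclidean metrics on one set, side by side along a path, so that neighbouring metrics differ by a bounded amount.
A random walk moves both along the path and inside the pieces.
At each of about $\log k$ scales, its oscillations along the path increase its rate of diffusion inside the pieces, see \Cref{sec-lower}.

We mention one application.
By \cite[Theorem 1.4]{CMMV}, \Cref{main} implies that a union of $k$ Euclidean sets embeds into Hilbert space with distortion $O(\log^2k)$.
We do not determine the optimal distortion.

Throughout, $a\lesssim b$ means that $a\leq Cb$ for an absolute constant $C$.

\section{Markov type and Ball's extension theorem}

\begin{definition}
The \emph{Markov type 2 constant} $M_2(X)$ is the least $M$ such that
\[\E\, d(f(Z_t),f(Z_0))^2\leq M^2t\,\E\, d(f(Z_1),f(Z_0))^2\]
for every stationary reversible Markov chain $(Z_t)$ on a finite set, every map $f$ from that set to $X$ and every $t\in\mathbb N$.
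\end{definition}

\begin{theorem}[Ball \cite{Ball}]\label{ball}
We have $M_2(\ell_2)=1$, and $e(X)\lesssim M_2(X)$ for every metric space $X$.
\end{theorem}

We use only the following property of the pieces.

\begin{definition}
A metric space $Y$ is \emph{non-negatively curved} if
\begin{equation}\label{lss}
\E\, d(Z,Z')^2\leq 2\,\E\, d(Z,y)^2
\end{equation}
for all $y\in Y$ and all independent, identically distributed, finitely supported $Z,Z'$ in $Y$.
\end{definition}

This property passes to subsets.
It holds in Hilbert space and in every Alexandrov space of non-negative curvature \cite{LS,Sturm}.

\section{Networks and their traces}

A \emph{network} is a finite set $V$ with symmetric weights $w_{xy}\geq0$ on pairs of distinct vertices.
Its edges are the pairs of positive weight, and $\deg(x)=\sum_yw_{xy}$.
We identify a network with its Laplacian matrix $L$.
For a symmetric function $\kappa$ on pairs and for $F\colon V\to\R$, write
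\[L[\kappa]=\sum_{\{x,y\}}w_{xy}\kappa(x,y),\qquad \Delta F(x,y)=|F(x)-F(y)|,\qquad L(F)=L[(\Delta F)^2].\]

\begin{definition}
A set $T\subset V$ is a set of \emph{terminals} if every vertex is joined to $T$ by a path.
With $I=V\setminus T$, the \emph{trace} of $L$ on $T$ is the Schur complement
\[L_T=L_{TT}-L_{TI}L_{II}^{-1}L_{IT}.\]
We say that it is obtained by \emph{eliminating} $I$.
\end{definition}

We recall some standard facts.
Vertices can be eliminated one at a time, in any order.
Eliminating $x$ deletes its edges and adds $w_{xy}w_{xz}/\deg(x)$ to the weight of $\{y,z\}$.
Hence $L_T$ is a network whose degrees are at most those of $L$.
By the Dirichlet principle, $L_T(F|_T)\leq L(F)$, with equality when $F$ is harmonic on $I$.

Let $A^+$ consist of the edges of $L$ that meet $I$, and let $A^-$ be the trace of $A^+$ on $T$.
Then $L_T=L-A^++A^-$.
Comparing degrees gives, for every $\varphi\geq0$,
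\begin{equation}\label{oldnew}
A^-[\varphi(x)+\varphi(y)]\leq A^+[\varphi(x)+\varphi(y)].
\end{equation}

A network \emph{in} a metric space $X$ is a network together with a map $V\to X$, not necessarily injective.
We evaluate $d$, and other functions on $X$, at the images of the vertices.

\begin{definition}
For finite $X$, let $\Lambda(X)$ be the least $\Lambda\geq1$ such that $L_T[d^2]\leq\Lambda^2L[d^2]$ for every network $L$ in $X$ and every set of terminals $T$.
\end{definition}

This number is finite, by the Dirichlet principle applied to the coordinates of a bi-Lipschitz embedding of $X$ into Euclidean space.

\begin{lemma}\label{markov}
For every finite metric space $X$, we have $M_2(X)\leq4\Lambda(X)$.
\end{lemma}

\begin{proof}
Let the chain have transition matrix $P$ and stationary distribution $\nu>0$, and put $\mathcal E(s)=\E\,d(f(Z_s),f(Z_0))^2$.
Place each state $x$ at $f(x)$ and give the pair $\{x,y\}$ weight $\nu_xP_{xy}$.
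Join $x$ to a new terminal, also placed at $f(x)$, with weight $\nu_x/t$.
The weights of the trace are
\[\frac{\nu_x}{t}\sum_{s\geq0}q_sP^s_{xy},\qquad q_s=\frac1{t+1}\Bigl(\frac t{t+1}\Bigr)^s.\]
Thus $\sum_sq_s\mathcal E(s)\leq\Lambda(X)^2t\,\mathcal E(1)$.
For $0\leq s\leq t$ we have $q_s\geq1/(e(t+1))$ and $\mathcal E(t)\leq2\mathcal E(s)+2\mathcal E(t-s)$.
Averaging over these $s$ gives $\mathcal E(t)\leq4e\sum_sq_s\mathcal E(s)$.
\end{proof}

Near a non-negatively curved subset, elimination creates little energy.

\begin{lemma}\label{piece}
Let $L$ be a network in a finite space $X$, and let $Y\subset X$ be non-empty and non-negatively curved.
Put $\delta(x,y)=\dist(x,Y)+\dist(y,Y)$.
Then
\[L_T[d^2]-L[d^2]\leq(A^++A^-)[2\delta d+\delta^2].\]
\end{lemma}

\begin{proof}
Let $x^*$ be a point of $Y$ nearest to $x$, and put $d_*(x,y)=d(x^*,y^*)$.
By \eqref{lss}, eliminating one vertex does not increase $L[d_*^2]$.
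So $A^-[d_*^2]\leq A^+[d_*^2]$.
Since $|d-d_*|\leq\delta$, we have $|d^2-d_*^2|\leq2\delta d+\delta^2$.
\end{proof}

\subsection{Two local estimates}

For $x\in I$, let $M(x)=\sum_{y\in T}w_{xy}$.
If $v$ vanishes on $T$, then
\begin{equation}\label{mass}
\sum_{x\in I}M(x)v(x)^2\leq L(v).
\end{equation}
The first estimate localises the definition of $\Lambda(X)$ by a Doob transform.

\begin{lemma}\label{local}
Let $L$ be a network in a finite space $X$, and put $\Gamma(x)=\sum_yw_{xy}d(x,y)^2$.
Suppose that $\Gamma\leq r^2M$ on $I$.
Then, for every $g\colon V\to[0,\infty)$,
\[L_T[g(x)g(y)d(x,y)^2]\leq\Lambda(X)^2\Bigl(\sum_x\Gamma(x)g(x)^2+r^2L(g)\Bigr).\]
\end{lemma}

\begin{proof}
By continuity we may assume that $g>0$.
Let $u>0$ be the harmonic extension of $g|_T$, and let $L^u$ be the network with weights $u(x)u(y)w_{xy}$.
Expanding the squares gives, for every $v\colon V\to\R$,
\[L(uv)=L^u(v)+\sum_xu(x)(Lu)(x)v(x)^2.\]
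The same identity holds for $L_T$ and $g|_T$.
The last sums in the two identities agree, since $Lu=0$ on $I$ and $Lu=L_Tg$ on $T$.
Minimising over $v|_I$ shows that the trace of $L^u$ is $(L_T)^g$.
So the left side of the lemma is at most $\Lambda(X)^2L^u[d^2]$.
Finally, by \eqref{mass},
\[L^u[d^2]\leq\tfrac12\sum_x\Gamma u^2\leq\sum_x\Gamma g^2+\sum_{x\in I}\Gamma(u-g)^2\leq\sum_x\Gamma g^2+r^2L(u-g),\]
and $L(u-g)=L(g)-L(u)\leq L(g)$.
\end{proof}

The second estimate says that the edges of a trace rarely cross a region containing enough terminals.
It uses the exponential conjugation of Combes and Thomas \cite{CT}.

\begin{lemma}\label{moat}
Let $F\colon V\to\R$ and $\Gamma_F(x)=\sum_yw_{xy}\Delta F(x,y)^2$.
Suppose that $\Delta F\leq1/2$ on all edges and that $\Gamma_F\leq M/4$ on $I$.
Then
\[L_T[\cosh(\Delta F)-1]\leq7L(F).\]
\end{lemma}

\begin{proof}
Viewing $e^F$ as a diagonal matrix, write $e^FLe^{-F}=L-W$, where $W_{xy}=w_{xy}(e^{F(x)-F(y)}-1)$.
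For $|t|\leq1/2$ we have $\cosh t-1\leq t^2$ and $|\sinh t|\leq2|t|$.
If $v$ vanishes on $T$, then \eqref{mass} gives
\[\langle v,Wv\rangle\leq\sum_x\Gamma_Fv^2\leq\tfrac14L(v).\]
Splitting $W$ into its antisymmetric and symmetric parts also gives
\[|\langle v,W\one\rangle|,\ |\langle \one,Wv\rangle|\leq2\sqrt{L(F)L(v)}+\sum_x\Gamma_F|v|\leq3\sqrt{L(F)L(v)}.\]

Let $v$ vanish on $T$ and solve $(L-W)v=W\one$ on $I$.
These bounds show that $v$ exists and that $L(v)\leq16L(F)$.
The vector $(L-W)(\one+v)$ vanishes on $I$.
On $T$ it therefore equals the Schur complement $e^FL_Te^{-F}$ of $L-W$ applied to $\one$.
Summing its entries, and using $L\one=0$,
\[2L_T[\cosh(\Delta F)-1]=\langle\one,W\one\rangle+\langle\one,Wv\rangle\leq2L(F)+12L(F).\qedhere\]
\end{proof}

\section{A bound for traces in terms of the pieces}

The main result of this section is that $\Lambda(X)\lesssim\log k$.
Applying \Cref{piece} directly would not work, because a network may lie far from any given piece, and the edges of a trace may be arbitrarily long.
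We therefore eliminate the vertices gradually, each with the help of a nearby piece, and we add vertices that keep the new edges short.

\begin{notation}
Until the end of the section, fix a finite space $X=X_1\cup\dots\cup X_k$ with $k\geq2$ non-empty, non-negatively curved pieces.
Put $\Lambda=\Lambda(X)$ and $\rho_i=\dist(\cdot,X_i)$.

Fix a network $L$ in $X$ with $L[d^2]=1$, and a set of terminals $T$.
An edge $e$ has weight $w_e$ and length $d_e$.
For $x\in X$, let $\pi(x)$ be the sum of $w_ed_e^2$ over the edges with an end placed at $x$.
We regard $\pi$ as a measure, of total mass $2$.

When $d_e>0$, let $s_e$ be the least power of two with $s_e\geq1000d_e$.
Choose powers of two $r_0,r_1$ with $r_0\leq s_e<r_1$ for all such $e$, and with $r_1\geq\diam X$.
A \emph{scale} is a power of two in $[r_0,r_1]$.
\end{notation}

\subsection{A Whitney decomposition of $X$}\label{sec-whitney}

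We choose a piece for each point and scale using exponential shifts, as in \cite{MPX}.
Let $\gamma_1,\dots,\gamma_k$ be independent exponential variables of mean one.
For $x\in X$ and $r\in2^{\mathbb Z}$, put
\[\psi_i(x,r)=\gamma_i-\bigl(\rho_i(x)/r-1\bigr)_+ .\]
Let $i(x,r)$ be the index maximising $\psi_i(x,r)$, which is almost surely unique, and let $\varrho(x,r)=\rho_{i(x,r)}(x)$.
The maximum is non-decreasing in $r$.
It lies in $[0,\max_i\gamma_i]$, because $x$ belongs to some piece.

Call $j$ \emph{$t$-close} at $(x,r)$ if $\psi_j(x,r)$ is within $t$ of the maximum.
Let $N_t(x,r)$ be the number of $t$-close indices, and let $Y_t(x,r)$ be the sum of $\rho_j(x)/r$ over these indices.

\begin{lemma}\label{shifts}
For $x\in X$, $r,r'\in2^{\mathbb Z}$ and $t\geq0$, the following hold.
\begin{enumerate}
\item If $\varrho(x,2r)\leq r$, then $i(x,r)=i(x,2r)$.
\item $\E\sum_{r}\varrho(x,r)/r\lesssim\log k$.
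\item $\E N_t(x,r)\leq e^t$ and $\E Y_t(x,r)\leq e^t\,\E\varrho(x,r)/r$.
\item $\E[N_t(x,r)Y_t(x,r')]\leq2e^{3t}\,\E\varrho(x,r')/r'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $j=i(x,2r)$.
Then $\psi_j(x,r)=\gamma_j=\psi_j(x,2r)\geq\psi_l(x,2r)\geq\psi_l(x,r)$ for every $l$.

For (2), if $\varrho(x,r)\geq2r$, then the maximum increases by at least $\varrho(x,r)/2r$ when $r$ is doubled.
Such $r$ contribute at most $2\max_i\gamma_i$ in total, and $\E\max_i\gamma_i\leq1+\log k$.
The remaining $r$ contribute at most $4$ for each index $j$ that occurs as some $i(x,r)$.
If $j$ occurs, then $\gamma_j$ is the largest of the $\gamma_l$ with $\rho_l(x)\leq\rho_j(x)$.
The expected number of such $j$ is at most $1+\log k$.

For (3), adding $t$ to $\gamma_j$ turns a $t$-close index $j$ into a maximiser, and multiplies the density of $\gamma$ by $e^{-t}$.
So $\PP(j\text{ is $t$-close at }(x,r))\leq e^t\,\PP(i(x,r)=j)$.

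For (4), suppose that $i\neq j$, that $i$ is $t$-close at $(x,r)$, and that $j$ is $t$-close at $(x,r')$.
Add $t$ to $\gamma_i$ and $2t$ to $\gamma_j$.
Now $j$ is a maximiser at $(x,r')$, and $i$ is a maximiser at $(x,r)$ among the indices other than $j$.
For fixed $j$ these new events are disjoint, up to null sets.
So the original probabilities sum over $i\ne j$ to at most $e^{3t}\,\PP(i(x,r')=j)$.
The term $i=j$ is covered by the proof of (3).
\end{proof}

\begin{definition}
For a scale $r<r_1$, put $\Omega_r=\{x:\varrho(x,2r)>r\}$, and put $\Omega_{r_1}=X$.
A \emph{cell} with data $(i,r,p)$, where $r$ is a scale and $p\in\{1,2,4,\dots\}$, is a non-empty set
\[Q=\bigl\{x\in\Omega_r:\ i(x,r)=i,\ p\leq\max\{1,\varrho(x,r)/r\}<2p\bigr\}.\]
We write $p_Q=p$, and regard cells with different data as distinct.
For a scale $r$, define
\[\sigma_r(z)=\max\Bigl\{r_0,\ \max_{r_0\leq r'\leq r}\bigl(r'-2\dist(z,\Omega_{r'})\bigr)\Bigr\}.\]
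For a cell $Q$ with data $(i,r,p)$ and an integer $m\geq1$, define
\[\phi_Q(z)=\frac{\dist(z,Q)}r+\log\frac r{\sigma_r(z)},\qquad Q_m=\{z:\phi_Q(z)<m\}.\]
\end{definition}

The cells of scale $r$ partition $\Omega_r$.
The function $\sigma_r$ is $2$-Lipschitz and at most $r$, and $\sigma_r\geq r'$ on $\Omega_{r'}$ whenever $r'\leq r$.
Hence $\phi_Q\geq0$, with equality on $Q$.
Moreover,
\begin{equation}\label{onQ}
\sigma_r>e^{-m}r\quad\text{and}\quad\rho_i\leq3mpr\qquad\text{on }Q_m.
\end{equation}

The sets $Q_m$ overlap only moderately, however many scales there are.

\begin{proposition}\label{whitney}
There is a choice of $\gamma$ for which $p_Q\lesssim\log k$ for every cell $Q$, and
\[\sum_x\pi(x)\sum_r\frac{\varrho(x,r)}r\lesssim\log k,\qquad\sum_{m\geq1}e^{-8m}\sum_Qp_Q\,\pi(Q_m)\lesssim\log k.\]
\end{proposition}

\begin{proof}
We have $p_Q\leq1+\max_i\gamma_i$.
By \Cref{shifts}(2) and Markov's inequality, it suffices to show that, for every $z$ and $m$,
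\begin{equation}\label{overlap}
\E\sum_{Q:\,z\in Q_m}p_Q\lesssim e^{7m}\log k.
\end{equation}

Suppose that $z\in Q_m$, where $Q$ has data $(i,r,p)$.
Some point of $Q$ is within $mr$ of $z$.
Hence $i$ is $2m$-close at $(z,r)$, and $p\leq m+\rho_i(z)/r$.
Summing over $p$ and $i$, and using \eqref{onQ},
\[\sum_{Q:\,z\in Q_m}p_Q\leq2\sum_r\Bigl(Y_{2m}(z,r)+mN_{2m}(z,r)\,\one\{\sigma_r(z)>e^{-m}r\}\Bigr).\]
The terms $Y_{2m}(z,r)$ are controlled by \Cref{shifts}(2) and (3).
For the other terms, \Cref{shifts}(3) deals with the $O(m)$ scales satisfying $r<e^mr_0$ or $r=r_1$.

For any other scale $r$, the inequality $\sigma_r(z)>e^{-m}r$ provides a scale $r'\in(e^{-m}r,r]$ and a point $x\in\Omega_{r'}$ with $d(x,z)<r'/2$.
The index $j=i(x,2r')$ is then $1$-close at $(z,2r')$, and $\rho_j(z)>r'/2$.
Therefore
\[\one\{\sigma_r(z)>e^{-m}r\}\leq4\sum_{e^{-m}r<r'\leq r}Y_{2m}(z,2r').\]
Each $r'$ occurs for $O(m)$ values of $r$.
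By \Cref{shifts}(2) and (4), the expectation in \eqref{overlap} is $\lesssim m^2e^{6m}\log k$.
\end{proof}

From now on we fix such a $\gamma$.

\subsection{Constructing the moats}\label{sec-moats}

We enlarge $L$ without changing its trace on $T$.

\begin{definition}
Replace each edge $e=\{x,y\}$ of positive length by a path $x,x_e,y_e,y$ whose three edges have weight $3w_e$.
The new vertices $x_e,y_e$ are \emph{ports} of scale $s_e$, and $\{x_e,y_e\}$ is the \emph{middle edge}.
For each scale $s>s_e$, attach to each of the two ports a \emph{leaf} of scale $s$, by an edge of weight $10^6w_ed_e^2/s^2$.
Place $x_e$ and its leaves at the same point as $x$, and likewise for $y$.
Ports and leaves are called \emph{marks}.
Denote the resulting network by $\tilde L$.
\end{definition}

Eliminating the marks recovers $L$, so $\tilde L_T=L_T$.
Only middle edges have positive length, so $\tilde L[d^2]=3$.
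The degree of a port is at most $7w_e$, and $s_e<2000d_e$.
Hence
\begin{equation}\label{degrees}
\text{the marks of scale $s$ placed at $x$ have total degree}\lesssim\pi(x)/s^2.
\end{equation}

We eliminate the vertices of $\tilde L$ outside $T$ in three phases.
\begin{enumerate}
\item Eliminate the vertices of $L$ outside $T$.
\item Go through the cells in order of non-decreasing scale.
At a cell $Q$ of scale $r$, eliminate the set $U_Q$ of all remaining marks that are placed in $Q$ and have scale less than $r$.
\item Eliminate the remaining marks, which are the leaves of scale $r_1$.
\end{enumerate}

For a cell $Q$ with data $(i,r,p)$, put
\[\mathcal C_Q=\sum_{v\in U_Q}\deg_{\tilde L}(v)\,\rho_i(v)^2.\]

\begin{lemma}\label{cost}
We have $\sum_Q\mathcal C_Q/p_Q\lesssim\log k$.
\end{lemma}

\begin{proof}
Let a mark of scale $s$, placed at $x$, be eliminated at a cell with data $(i,r,p)$.
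Then $r$ is the least scale greater than $s$ with $x\in\Omega_r$.
By \Cref{shifts}(1), $i=i(x,r)=i(x,2s)$, so $\rho_i(x)=\varrho(x,2s)$.

If $r=2s$, then $\rho_i(x)\leq4ps$.
Otherwise $x\notin\Omega_{2s}$, and $\rho_i(x)=\varrho(x,4s)\leq2s$.
In both cases $\rho_i(x)^2/p\leq4s\,\varrho(x,2s)$.
Now apply \eqref{degrees} and \Cref{whitney}.
\end{proof}

\subsection{Elimination creates little energy}

Fix a cell $Q$ with data $(i,r,p)$, and write $\sigma=\sigma_r$ and $\phi=\phi_Q$.
Let $T'\supset T''$ be the sets of vertices remaining just before and just after $U_Q$ is eliminated.
Let $L^Q$ be obtained from $\tilde L$ by deleting every middle edge with both ends in $T''$.
The deleted edges pass unchanged to both traces, so
\[\tilde L_{T''}-\tilde L_{T'}=L^Q_{T''}-L^Q_{T'}.\]
We first check that the surviving marks form a moat around $Q$.

\begin{lemma}\label{surviving}
Let $m\geq1$.
\begin{enumerate}
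\item If $\zeta\colon\R\to\R$ is $1$-Lipschitz and constant on $[m,\infty)$, then $L^Q(\zeta\circ\phi)\lesssim e^{2m}\pi(Q_m)/r^2$.
\item With either $T'$ or $T''$ as terminals, $L^Q$ satisfies the hypothesis of \Cref{local} with this value of $r$, and the hypotheses of \Cref{moat} with $F=25\min\{\phi,m\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A mark placed at $z$ and lying outside $T''$ has scale less than $\sigma(z)$.
Each middle edge of $L^Q$ has a port outside $T''$, say $x_e$.
Thus $1000d_e\leq s_e<\sigma(x_e)$.
Since $\sigma$ is $2$-Lipschitz and at most $r$,
\begin{equation}\label{slope}
\Delta\phi(x_e,y_e)\leq\frac{3d_e}{\min\{\sigma(x_e),\sigma(y_e)\}}\leq\frac{4d_e}{\max\{\sigma(x_e),\sigma(y_e)\}}\leq\frac1{250}.
\end{equation}
Only edges with an end in $Q_m$ contribute to $L^Q(\zeta\circ\phi)$.
So (1) follows from \eqref{slope} and \eqref{onQ}.

For (2), the only non-terminal vertices that meet an edge of positive length are ports $x_e\notin T''$.
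Let $s$ be the least scale with $s\geq\sigma(x_e)$.
Then $s>s_e$, and the leaf of scale $s$ at $x_e$ belongs to $T''$.
Hence
\[M(x_e)\geq250000\,w_ed_e^2/\sigma(x_e)^2.\]
On the other hand $\Gamma(x_e)=3w_ed_e^2$, and \eqref{slope} gives $\Gamma_F(x_e)\leq30000\,w_ed_e^2/\sigma(x_e)^2$ and $\Delta F\leq1/10$.
\end{proof}

\begin{proposition}\label{step}
We have
\[\tilde L_{T''}[d^2]-\tilde L_{T'}[d^2]\lesssim(\Lambda+p)\Bigl(\frac{\mathcal C_Q}p+p\sum_{m\geq1}e^{-8m}\pi(Q_m)\Bigr).\]
\end{proposition}

\begin{proof}
Let $A^\pm$ be the networks associated with eliminating $U_Q$ from $L^Q_{T'}$, and put $\mu=A^++A^-$.
The weights of $A^+$ and $A^-$ are at most those of $L^Q_{T'}$ and $L^Q_{T''}$ respectively.
Every edge of $A^+$ has an end in $U_Q$, where $\phi=0$.
Put $\delta(x,y)=\rho_i(x)+\rho_i(y)$.

For $m\geq0$, let $\mu_m$ be the restriction of $\mu$ to the pairs with $m\leq\max\{\phi(x),\phi(y)\}<m+1$.
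By \Cref{piece} and the Cauchy--Schwarz inequality, the left side of the proposition is at most
\begin{equation}\label{layers}
\sum_{m\geq0}\Bigl(2\sqrt{\mu_m[\delta^2]\,\mu_m[d^2]}+\mu_m[\delta^2]\Bigr).
\end{equation}

Let $g_m=\min\{1,(m+2-\phi)_+\}$.
This function equals $1$ on $Q_{m+1}$ and vanishes outside $Q_{m+2}$.
Applying \Cref{local} to both traces, with \Cref{surviving}, gives
\begin{equation}\label{horizontal}
\mu_m[d^2]\lesssim\Lambda^2e^{2m}\pi(Q_{m+2})\qquad(m\geq0).
\end{equation}

Next let $m\geq1$.
By \eqref{oldnew} with $\varphi=\one\{\phi\geq m\}$, the total weight of $\mu_m$ is at most twice the weight of the edges of $L^Q_{T'}$ between $\{\phi=0\}$ and $\{\phi\geq m\}$.
By \Cref{moat,surviving}, this weight is $\lesssim e^{-23m}\pi(Q_m)/r^2$.
On the edges of $\mu_m$ we have $\delta\lesssim mpr$, by \eqref{onQ}.
Hence
\begin{equation}\label{far}
\mu_m[\delta^2]\lesssim e^{-22m}p^2\pi(Q_m)\qquad(m\geq1).
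\end{equation}

For $m=0$, put $h=g_0\rho_i$.
By \eqref{onQ} and \eqref{slope}, we have $\Delta h\lesssim p\,d_e$ on each middle edge of $L^Q$.
Also $\Delta h=0$ unless the edge meets $Q_2$.
So $L^Q(h)\lesssim p^2\pi(Q_2)$.
Using \eqref{oldnew}, then $h(y)^2\leq2h(x)^2+2\Delta h(x,y)^2$ with $x\in U_Q$, and then the Dirichlet principle,
\begin{equation}\label{near}
\mu_0[\delta^2]\leq4A^+[h(x)^2+h(y)^2]\leq12\,\mathcal C_Q+8L^Q_{T'}(h)\lesssim\mathcal C_Q+p^2\pi(Q_2).
\end{equation}
Substituting \eqref{horizontal}, \eqref{far} and \eqref{near} into \eqref{layers} completes the proof.
\end{proof}

\begin{theorem}\label{trace}
We have $\Lambda(X)\lesssim\log k$.
\end{theorem}

\begin{proof}
The first phase of the elimination deletes and creates only edges of length zero, so the energy remains $3$.
By \Cref{step,cost,whitney}, the second phase adds $\lesssim(\Lambda+\log k)\log k$.
By \eqref{degrees}, the third phase creates edges of total weight $\lesssim r_1^{-2}$, and each has length at most $r_1$.
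Thus
\[L_T[d^2]\lesssim(\Lambda+\log k)\log k.\]
Taking the supremum over $L$ and $T$ gives $\Lambda^2\lesssim(\Lambda+\log k)\log k$.
Since $\Lambda$ is finite, the theorem follows.
\end{proof}

\begin{proof}[Proof of \Cref{main}(1)]
The definition of Markov type involves only finite subsets of $X$.
Each of these is a union of $k$ non-empty, non-negatively curved sets, after repeating one if necessary.
So \Cref{markov,trace} give $M_2(X)\lesssim\log k$, and \Cref{ball} bounds $e(X)$.
\end{proof}

\section{A union with logarithmic extension constant}\label{sec-lower}

In this section we prove \Cref{main}(2).
Joining two nearly equal metrics by short edges is an idea of Johnson and Lindenstrauss \cite{JL}, developed in \cite{NR}.
We use a long sequence of metrics, built from random thinnings of paths.

\subsection{Thinning a random walk}

A \emph{zigzag} is a finite sequence $z$ of real numbers, viewed as the unit speed path that visits them in order.
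We write $|z|$ for its length.
To form the \emph{$\nu$-thinning} of $z$, take a Poisson process of rate $\nu$ on $[0,|z|]$.
Then list the first value of $z$, its values at the Poisson points, and its last value.

Let $(S_n)$ be simple random walk on $\mathbb Z$ started at $0$.
By the central limit theorem,
\[q=\frac1{16}\inf_{\tau\geq64}\PP\bigl(S_{2\tau}\geq13\sqrt\tau\bigr)>0.\]
Fix an integer $A\geq32/q$, and put $j_m=3+2A(2^m-1)$.

\begin{definition}
For $m\geq0$, choose $\xi_m$ independently and uniformly from the $A2^m$ integers in $[j_m,j_m+A2^m)$.
Put
\[R_m=2^{m+\xi_m},\qquad\omega_0=1,\qquad\omega_{m+1}=A2^mR_m.\]
For a zigzag $z$, let $z^{(0)}=z$, and let $z^{(m+1)}$ be the $(\omega_m/R_m^2)$-thinning of $z^{(m)}$.
\end{definition}

\begin{lemma}\label{growth}
Let $t=4^j$ with $j\geq j_m$.
If $z$ contains the path of a $t$-step simple random walk as a subpath, then $\omega_m|z^{(m)}|\geq4^mt$ with probability at least $1/2$.
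\end{lemma}

\begin{proof}
Condition on all the $\xi_l$.
For a subpath $y$ of $z$, let $y^{[m]}$ be defined like $y^{(m)}$, but discarding the first and last values at every thinning.
We couple the Poisson processes by restriction.
By induction, $y^{[m]}$ is a possibly empty subpath of $z^{(m)}$, and its range lies in the range of $y$.
If $y$ is divided into consecutive subpaths, their versions are non-overlapping subpaths of $y^{[m]}$, built from independent Poisson points.

We prove, by induction on $m$, that $\omega_m|y^{[m]}|\geq4^mt$ with probability at least $1/2$ when $y$ is the $t$-step walk.
For $m=0$ we have $|y|=t$.

Assume the claim for $m$.
Put $\tau=4^{\xi_m}$, so that $R_m^2=4^m\tau$.
Call a window $y$ of $\tau$ steps \emph{good} if $y^{[m]}$ receives a Poisson point at the next thinning, and the walk stays within $4\sqrt\tau$ of its initial value throughout the window.
By the induction hypothesis and Kolmogorov's inequality, this has probability at least $\frac12(1-e^{-1})-\frac1{16}\geq\frac14$.

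Consider a block $y$ of four consecutive windows.
With probability at least $q$, the outer two are good and the walk increases by at least $13\sqrt\tau$ during the inner two.
In that case, the values at the two Poisson points differ by at least $\sqrt\tau$, so $|y^{[m+1]}|\geq\sqrt\tau$.

If $j\geq j_{m+1}$, the $t$-step walk consists of $n=t/4\tau\geq4^A\geq8/q$ independent blocks.
By Chebyshev's inequality, at least $qn/2$ of them behave in this way, with probability at least $1/2$.
Since $\omega_{m+1}=A4^m\sqrt\tau$, the whole walk $y$ then satisfies
\[\omega_{m+1}|y^{[m+1]}|\geq A4^m\sqrt\tau\cdot\frac{qt}{8\sqrt\tau}\geq4^{m+1}t.\qedhere\]
\end{proof}

\subsection{Constructing the Euclidean metrics}

Fix an integer $H\geq1$, and put $t=4^{j_H}$ and $k=100\sqrt t$.
Then $\log k\lesssim2^H$.
Let $\F$ be the free group with $100t$ generators of each \emph{label} $s\in\{1,\dots,k\}$.
The inverse of a generator has the same label.

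For a reduced word $g$ whose letters have labels $s_1,\dots,s_n$, put $|g|=n$ and $z_s(g)=(s,s_1,\dots,s_n,s)$.
Define
\[\kappa_s(g)=\sum_{m=0}^H\E\bigl[\omega_m|z_s(g)^{(m)}|\bigr],\qquad\lambda_s(g)=|g|+\kappa_s(g).\]
If $a$ is a generator with label $s$, or its inverse, then $\lambda_s(a)=1$.

\begin{lemma}\label{kernels}
Each kernel $(g,g')\mapsto\kappa_s(g^{-1}g')$ is conditionally negative definite.
Moreover, for all $g$ and all $s<k$,
\[\bigl|\sqrt{\lambda_{s+1}(g)}-\sqrt{\lambda_s(g)}\bigr|\leq10.\]
\end{lemma}

\begin{proof}
A \emph{labelled tree} is a finite metric tree with a map to $[1,k]$, the label, that is an isometry on each edge.
The label along a geodesic is a zigzag.

Fix a finite subtree of the Cayley tree of $\F$.
Take a copy $\{g\}\times[1,k]$ for each of its vertices.
For each of its edges $\{g,ga\}$, glue the two copies at the label of $a$.
This gives a labelled tree $\mathsf T_0$.
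The zigzag from $(g,s)$ to $(g',s)$ traces out $z_s(g^{-1}g')$.

Given $\mathsf T_m$, cut it at the points of a Poisson process of rate $\omega_m/R_m^2$.
Take one copy of $[1,k]$ for each component.
For each cut, glue the copies belonging to the two adjacent components at the label of the cut.
This gives a labelled tree $\mathsf T_{m+1}$.
Send each point of $\mathsf T_m$ to the point with the same label in the copy belonging to its component.
This map is $1$-Lipschitz, and the zigzag between the images of two points is the thinning of the zigzag between the points.

So $\kappa_s(g^{-1}g')$ is an average of weighted distances in trees.
Tree metrics are conditionally negative definite, which proves the first claim.

Now fix $g\neq1$ and put $\bar\lambda=\lambda_s(g)+\lambda_{s+1}(g)\geq1$.
Let $D_m(s)$ be the distance in $\mathsf T_m$ between the images of $(1,s)$ and $(g,s)$.
Each endpoint moves by at most $1$ when $s$ increases by $1$, so $|D_m(s+1)-D_m(s)|\leq2$.
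Furthermore, $D_{m+1}(s)=D_{m+1}(s+1)=0$ unless one of the two geodesics in $\mathsf T_m$ is cut.
Conditionally on $\mathsf T_m$ and the $\xi_l$, such a cut has probability at most $\omega_m(D_m(s)+D_m(s+1))/R_m^2$.

The variable $R_m$ is independent of $(\mathsf T_m,\omega_m)$, and it takes $A2^m$ equally likely values.
Hence, for $m<H$,
\[\E\bigl[\omega_{m+1}|D_{m+1}(s+1)-D_{m+1}(s)|\bigr]\leq2\sum_R\min\{R,\bar\lambda/R\},\]
where $R$ runs over the values of $R_m$.
These values are distinct powers of two, also for different $m$.
Therefore
\[|\lambda_{s+1}(g)-\lambda_s(g)|\leq2+8\sqrt{\bar\lambda}\leq10\bigl(\sqrt{\lambda_s(g)}+\sqrt{\lambda_{s+1}(g)}\bigr).\qedhere\]
\end{proof}

Markov type concerns finite chains, so we pass to a finite quotient of $\F$.
We use a theorem of Lubotzky and Shalom \cite{LSh} in the following form.
Every real positive definite function $\varphi$ on $\F$ with $\varphi(1)=1$ is a pointwise limit of such functions that factor through finite quotients.\footnote{Briefly, a stationary Gaussian process realises $\varphi$ as a matrix coefficient of a measure preserving action on $[0,1]$. Approximate each generator weakly by a permutation of dyadic intervals, and the vector by a dyadic step function.}
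We combine it with the walls in a $\mathbb Z/2$-homology cover, as in \cite{AGS}.

\begin{lemma}\label{finite}
There is a finite quotient $G$ of $\F$ with left-invariant Euclidean metrics $d_1,\dots,d_k$ such that
\begin{enumerate}
\item $|d_{s+1}-d_s|\leq12$ on $G\times G$;
\item $\bigl|d_s(1,g)-\sqrt{\lambda_s(g)}\bigr|\leq1$ for every $g\in\F$ with $|g|\leq2t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u>0$, the function $\Psi(x)=\sqrt{u(1-e^{-x^2/u})}$ is $1$-Lipschitz on $[0,\infty)$.
Choose $u$ so large that $|\Psi(x)-x|\leq1/2$ for all $x=\sqrt{\lambda_s(g)}$ with $|g|\leq2t$.
Then choose $n\geq2t$ with $ue^{-n/u}\leq1/16$.

By \Cref{kernels} and Schoenberg's theorem, $e^{-\kappa_s/u}$ is positive definite.
So there are a normal subgroup $N$ of finite index and real positive definite functions $\varphi_s$ on $\F/N$, with $\varphi_s(1)=1$, such that
\[|\varphi_s(g)-e^{-\kappa_s(g)/u}|\leq\frac1{16u}\qquad\text{whenever }|g|\leq n.\]
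Since $\F$ is residually finite, we may assume that the Cayley graph of $\F/N$ has girth greater than $n$.

Let $c(g)$ be the set of edges of this graph crossed an odd number of times by the path spelled by $g$, starting at $1$.
Modulo two, $c(gg')=c(g)+g\,c(g')$.
It follows that $N'=\{g:c(g)=\emptyset\}$ is a normal subgroup of finite index, contained in $N$.
Put $G=\F/N'$, and let $\|g\|$ be the cardinality of $c(g)$.
Then $\|g^{-1}g'\|$ is the Hamming distance between $c(g)$ and $c(g')$.
So $e^{-\|\cdot\|/u}$ is positive definite on $G$, and
\[d_s(g,gh)^2=u\bigl(1-\varphi_s(h)e^{-\|h\|/u}\bigr)\]
defines a left-invariant Euclidean metric.

If $\|h\|>n$, then $|d_s(1,h)-\sqrt u|\leq1/4$ for every $s$.

If $\|h\|\leq n$, then $c(h)$ contains no cycle, and its only possible vertices of odd degree are $1$ and $hN$.
It is therefore a path from $1$ to $hN$.
So $h$ is represented by a reduced word $g$ with $|g|=\|h\|$, and
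\[\bigl|d_s(1,h)-\Psi\bigl(\sqrt{\lambda_s(g)}\bigr)\bigr|\leq1/4.\]
Together with \Cref{kernels}, these two cases give (1).
Since $\|g\|=|g|$ whenever $|g|\leq n$, the second case gives (2).
\end{proof}

\subsection{The isometry has no good extension}

\begin{proof}[Proof of \Cref{main}(2)]
Let $X=G\times\{1,\dots,k\}$.
Join $(g,s)$ to $(g',s)$ by an edge of length $d_s(g,g')$, and join $(g,s)$ to $(g,s+1)$ by an edge of length $6$.
Give $X$ the shortest path metric.

We claim that $X_s=G\times\{s\}$ is isometric to $(G,d_s)$.
Consider a path with both ends in $X_s$, and a visited layer $X_{s'}\neq X_s$ with $|s'-s|$ maximal.
Each visit to $X_{s'}$ enters from, and returns to, the adjacent layer nearer to $X_s$.
By \Cref{finite}(1), replacing the visit by one edge in that adjacent layer does not lengthen the path.
Repeating this proves the claim.
So $X$ is a union of $k$ Euclidean sets.

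Let $f\colon X_1\to\ell_2$ be an isometry, and let $F$ be an extension with Lipschitz constant $\Theta\geq1$.
Define a Markov chain on $X$ as follows.
From $(g,s)$, choose $s'=s\pm1$ uniformly, replacing it by $s$ if it is out of range.
Choose uniformly random letters $a,a'$, generators or their inverses, with labels $s,s'$.
Move to $(gaa',s')$.
The transition matrix is symmetric, and by \Cref{finite}(2) each step has length at most $10$.
Start the chain from the uniform distribution, and write $Z_n=(g_n,s_n)$.
Since $M_2(\ell_2)=1$,
\begin{equation}\label{upper}
\E\|F(Z_t)-F(Z_0)\|^2\leq100\,\Theta^2t.
\end{equation}

Let $g\in\F$ be the product of the $2t$ letters chosen up to time $t$.
With probability $0.8$ we have $10\sqrt t<s_0\leq k-10\sqrt t$.
A simple random walk moves distance $10\sqrt t$ within $t$ steps with probability at most $0.01$.
Two consecutive letters cancel somewhere with probability at most $0.01$.
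So, outside an event of probability at most $0.22$, the zigzag $z_{s_0}(g)$ contains the path of a $t$-step simple random walk.
By \Cref{growth} with $m=H$,
\begin{equation}\label{lower}
\E\lambda_{s_0}(g)\geq4^Ht/4.
\end{equation}

Every point $(g',s)$ is within $6k$ of $(g',1)$.
Hence \Cref{finite} gives
\[\sqrt{\lambda_{s_0}(g)}\leq d_1(g_0,g_t)+12k+1\leq\|F(Z_t)-F(Z_0)\|+25k\Theta.\]
Take $L^2$ norms and use \eqref{upper}, \eqref{lower} and $k=100\sqrt t$.
We obtain $2^{H-1}\leq2510\,\Theta$, and so $\Theta\gtrsim\log k$.

This proves the claim for a sequence of values of $k$ whose logarithms grow by a bounded factor.
Intermediate values follow by repeating pieces, and bounded values by decreasing $c$.
\end{proof}

\begin{remark}
By \Cref{ball}, these examples also have $M_2(X)\gtrsim\log k$, so both estimates in \Cref{main}(1) are sharp.
They also show that the embedding bound of \cite[Theorem 1.4]{CMMV} cannot be brought below order $\log^2k$ merely by estimating its extension constant more carefully.

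For pieces that remain Euclidean after adding any one point, \cite{CMMV} gives extension bounds $\Omega(\log^{1/4}k)$ and $O(k^{0.895})$.
\Cref{main} lowers the second to $O(\log k)$.
We do not know the exact order in that case.
\end{remark}

\end{document}
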